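\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\vartheta}
\newcommand{\ze}{\zeta}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\ins}[1]{\langle #1\rangle}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\MTh}{\operatorname{MTh}}
\newcommand{\qed}{\mbox{ }\hfill$\Box$\vspace{2ex}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{The elementary theory of fundamental sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
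\maketitle

\begin{abstract}
We study ordinals equipped with their ordering and with the relation of membership in a fundamental sequence. Braud showed that below $\eps_0$ the standard sequences yield decidable monadic theories. We settle the case of $\eps_0$ itself: already its first-order theory is undecidable.

For Buchholz' sequences we determine the Turing degree of the first-order theory of every ordinal below the Takeuti ordinal. From $\eps_k$ up to, but excluding, $\eps_{k+1}$ it is $\mathbf 0^{(2k+2)}$, as is the degree of the monadic theory. From $\eps_\om$ on it is the degree of true arithmetic. In contrast, every computable ordinal carries some Bachmann system whose monadic theory is decidable.

The main tool is a chain of ordinals, resembling Wilken's \emph{localization}, which the Bachmann property makes first-order definable.
\end{abstract}

\section{Introduction}

In this article we ask how complicated an ordinal becomes, as a logical structure, once its fundamental sequences are made part of it. To the ordering of the ordinals up to $\al$ we add the relation $\xi\lessdot\ze$, which says that $\xi$ occurs in the fundamental sequence of $\ze$.

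The ordering alone has a decidable monadic second-order theory for every countable $\al$, by a theorem of B\"uchi \cite{Bu73}. Braud \cite{Br09} showed that decidability survives the addition of the standard sequences as long as $\al<\eps_0$. He placed the resulting \emph{covering graphs} in the pushdown hierarchy, whose notation systems were later studied by Pakhomov \cite{P15b}. This hierarchy contains no well-ordering of type $\eps_0$, see \cite{BC10}, so these methods leave open whether the covering graph of $\eps_0$ has a decidable theory. We know of no earlier answer for $\eps_0$ or any larger ordinal, in either monadic or first-order logic. The undecidability results of \cite{P15a} concern a different signature, which comes from reflection principles.

The answer is negative even for first-order logic. For Buchholz' sequences, as extended to the Takeuti ordinal by Wilken \cite{W25}, Theorem \ref{maintheo} gives the following Turing degrees.
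\[\begin{array}{c|c|c}
 & \mbox{first-order theory} & \mbox{monadic theory}\\ \hline
\al<\eps_0 & \mathbf 0 & \mathbf 0\\
\eps_k\le\al<\eps_{k+1} & \mathbf 0^{(2k+2)} & \mathbf 0^{(2k+2)}\\
\eps_\om\le\al & \mathbf 0^{(\om)} & \mbox{at least }\mathbf 0^{(\om)}
\end{array}\]
The first row is Braud's theorem. Undecidability from $\eps_0$ on holds for every system that is standard below $\eps_0$. It is not forced by the size of the ordinal: by Theorem \ref{dectheo}, the ordinals that carry some Bachmann system with decidable monadic theory are exactly the computable ones.

Our main tool resembles a notion of \cite{W25}. There an ordinal is located by a finite chain of nested landmarks, its localization, and this chain is used to construct sequences with the Bachmann property. Here the Bachmann property makes a finer chain of landmarks definable, and along this chain a formula can read part of the term of an ordinal. The same property prevents the edges of $\lessdot$ from crossing, so the usual grids are not available for coding computations. Instead we use the step from $\ga[0]$ to $\ga[1]$, which duplicates a subterm. Duplicating repeatedly, and shortening each copy at both ends at different rates, multiplies a number by a fixed fraction.

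Several further ideas are borrowed. Copying a stack in order to hold a pointer is familiar from higher-order pushdown automata \cite{CW07}. The undecidability of monadic arithmetic with a fixed multiplication goes back to Robinson \cite{Ro58}, and the coding of register machines by fractions to Conway \cite{Co72}. Our upper bounds relativize Braud's passage from $\al$ to $\om^\al$. The padding in Section \ref{decsec} is modelled on the treatment of unary predicates in \cite{ER66,RT06}.

\section{Preliminaries}

We write $\Th$ for the first-order theory and $\MTh$ for the monadic second-order theory of a structure. \emph{Definable} means first-order definable, and $\exists^\infty$ abbreviates ``there are infinitely many''.

\subsection{Systems of fundamental sequences}

\begin{defi}[cf.\ \cite{BCW94,Sch76}]
A \emph{system of fundamental sequences} on $[0,\al]$ assigns ordinals $\xi[n]$ to $\xi\le\al$ and $n<\om$. We require that $0[n]=0$, that $(\xi+1)[n]=\xi$, and that for limits $\la$ the sequence $\la[n]$ increases strictly with supremum $\la$. It is a \emph{Bachmann system} if
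\[\xi[n]<\ze<\xi\quad\Rightarrow\quad\xi[n]\le\ze[0].\]
We identify the system with the structure $([0,\al],<,\lessdot)$, where $\xi\lessdot\ze$ holds if $\ze>0$ and $\xi=\ze[n]$ for some $n$.
\end{defi}

For each $n$ the function $\xi\mapsto\xi[n]$ is definable.

\begin{lem}\label{addresslem}
Every $\be\le\al$ has an \emph{address} $\be=\al[n_1]\ldots[n_s]$, $s\ge0$. Hence $\be$ is definable, and the theories of $[0,\be]$ reduce to those of $[0,\al]$. The ordering is the transitive closure of $\lessdot$.
\end{lem}
{\bf Proof.} If $\be<\al$, choose $n$ with $\be\le\al[n]$ and use induction on $\al$. \qed

\subsection{The Buchholz system up to \boldmath$\eps_\om$\unboldmath}

Let $\tht$ enumerate the additive principal numbers that are not epsilon numbers. Thus $\tht(0)=1$, $\tht(\eta+1)=\tht(\eta)\cdot\om$, and $\tht(\eps_i)=\eps_i\cdot\om$. Below $\eps_0$ we have $\tht(\eta)=\om^\eta$. Each ordinal below $\eps_\om$ has a unique \emph{normal term}. This is a weakly decreasing sum of terms $\eps_i$ and $\tht(\eta)$, where $\eta$ is again normal.

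For $\al$ below the Takeuti ordinal let $\B_\al$ be the restriction to $[0,\al]$ of the Buchholz system over $\tau=1$ from Definition 3.5 of \cite{W25}. It is a computable structure, and it is a Bachmann system by Theorem 4.2 of \cite{W25}. We need its clauses only up to $\eps_\om$. With the convention $\eps_{-1}:=0$ they read as follows, where $i\ge0$.
\begin{enumerate}
\item[(F1)] $(\xi+\ze)[n]=\xi+\ze[n]$ if the sum is normal and $\ze>0$.
\item[(F2)] $\tht(\eta+1)[n]=\tht(\eta)\cdot(n+1)$ and $\tht(\eps_i)[n]=\eps_i\cdot(n+1)$.
\item[(F3)] $\tht(\la)[n]=\tht(\la[n])$ if $\la$ is a limit but not an epsilon number.
\item[(F4)] $\eps_i[n]=\tht^{n+1}(\eps_{i-1})$ and $\eps_\om[n]=\eps_{n+1}$.
\end{enumerate}
Below $\eps_0$ these are the \emph{standard} sequences.

We view a term as an ordered forest. Its summands have depth $0$, the summands of $\eta$ lie one level deeper than $\tht(\eta)$, and the leaves are the subterms $1$ and $\eps_i$. A \emph{context} of depth $d$ is an expression
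\[C\ins{\xi}=\rho_0+\tht(\rho_1+\tht(\ldots\tht(\rho_d+\xi)\ldots)).\]
It is \emph{proper} if $d=0$ or $\rho_d>0$.

\begin{lem}\label{contextlem}
Let $C\ins\ze$ be normal, $\ze>0$.
\begin{enumerate}
\item For $\xi\le\ze$ the term $C\ins\xi$ is normal and strictly increasing in $\xi$.
\item Suppose that $C$ is proper or that $\ze$ is not an epsilon number. Then $C\ins\ze[0]=C\ins{\ze[0]}$. If $\ze$ is a limit, then $C\ins\ze[n]=C\ins{\ze[n]}$ for all $n$.
\end{enumerate}
\end{lem}
{\bf Proof.} Both parts follow by induction on the depth. For part 1, decreasing the last summands of a normal sum leaves it normal. In part 2 the assumption ensures that no $\tht$ displayed in $C\ins\ze$ is applied to an epsilon number. So only (F1), (F3), and the first clause of (F2) are needed. \qed

\subsection{Localization}

The following notion makes sense in any Bachmann system.

\begin{defi}
The \emph{localization} of $\al$ is the finite sequence $0=\al_0<\ldots<\al_s=\al$ with $\al_i=\al_{i+1}[0]$. We write $\be\sqsubseteq\al$ if $\be$ occurs in it.
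\end{defi}

For additive principal numbers below $\eps_\om$ this refines the localization in Subsection 2.3 of \cite{W25}. The length $s$ is the norm $G\al$ of \cite{BCW94}.

\begin{lem}\label{loclem}
We have $\be\sqsubseteq\al$ if and only if $\be\le\al$ and $\xi[0]\ge\be$ for all $\xi\in(\be,\al]$. In particular $\sqsubseteq$ is definable, and $\la[n]\sqsubseteq\la[n+1]$ for limits $\la$.
\end{lem}
{\bf Proof.} If $\al_i<\xi\le\al_{i+1}$, then $\xi[0]\ge\al_i$ by the Bachmann property. This shows that the condition is necessary. If $\al_i<\be<\al_{i+1}$, it fails for $\xi=\al_{i+1}$. For $\be=\la[n]$ and $\al=\la[n+1]$ the condition is an instance of the Bachmann property. \qed

\subsection{Composition of monadic theories}

The \emph{product} $AB$ of two Bachmann systems identifies the top of $A$ with the bottom of $B$. Given systems $A_0,A_1,\ldots$ with at least two points each, $\lim_n A_n$ joins them in this way and adds a top point $\la$, where $\la[n]$ is the bottom of $A_n$. Both operations yield Bachmann systems.

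Let $\F$ be a Bachmann system and $\be\sqsubseteq\ga$. By Lemma \ref{loclem} the interval $\F[\be,\ga]$ is itself a Bachmann system, up to isomorphism. For $\be\sqsubseteq\ga\sqsubseteq\ga'$ and limits $\la$ we have
\begin{equation}\label{decompeq}
\F[\be,\ga']=\F[\be,\ga]\,\F[\ga,\ga'],\qquad \F[\la[0],\la]=\lim_n\F[\la[n],\la[n+1]].
\end{equation}

The \emph{$r$-type} of a system is its monadic theory up to quantifier rank $r$, with constants for both endpoints. It is a finite object. We use the following instance of the composition method, combined with the translation of monadic formulas on $\om$-words into automata.

\begin{prop}[cf.\ \cite{Sh75,Th97}]\label{compprop}
The $r$-type of $AB$ is computable from those of $A$ and $B$. The $r$-type of $\lim_nA_n$ depends only on the sequence of the $r$-types of the $A_n$. For each $t$ one can compute a deterministic Muller automaton that accepts such a sequence if and only if the limit has $r$-type $t$.
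\end{prop}

We accordingly apply products and limits to types as well.

\subsection{Organization of the article}

Section \ref{readsec} describes what a formula can read from the localization of a term. Section \ref{tablesec} uses this to store finite tables in ordinals and to multiply their indices by fractions. Section \ref{degreesec} determines the degrees. Section \ref{decsec}, which depends only on the preliminaries, constructs decidable systems.

\section{Reading terms from their localizations}\label{readsec}

In this section and the next, all ordinals are below $\eps_\om$.

\begin{defi}
An ordinal $\ga>0$ has \emph{kind} $\Up$ if it is a limit and $\ga[1][0]=\ga[0]$. Otherwise it has kind $\St$. The \emph{pattern} $\pi(\al)$ is the word formed by the kinds of the nonzero members of the localization of $\al$. A \emph{run} is a maximal factor $\St\Up^c$ of a pattern. The \emph{block} of a limit $\ga$ is the part of $\pi(\ga[1])$ that follows $\pi(\ga[0])$.
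\end{defi}

Kinds are definable. By Lemma \ref{loclem}, every first-order property of the pattern of $\al$, of a position in it, or of the block of $\ga$ is therefore definable. We identify positions with the corresponding members of the localization.

Each normal term $\al>0$ is uniquely of the form $C\ins{\tht^r(\eps_i)}$ with $C$ proper and $i\ge-1$, where $r>0$ if $i=-1$. We call $\tht^r(\eps_i)$ the last \emph{branch} of $\al$. The earlier branches are those of $C\ins0$. So there is one branch for each leaf.

\begin{lem}\label{patternlem}
\begin{enumerate}
\item If $C$ is proper and $C\ins\ze$ is normal, then $C\ins0\sqsubseteq C\ins\ze$ and $\pi(C\ins\ze)=\pi(C\ins0)\,\pi(\ze)$.
\item $\pi(\tht^{r+1}(0))=\St\Up^r$, and $\pi(\tht^r(\eps_i))=(\St\Up)^{i+1}\St^r$ for $i\ge0$.
\item The pattern of a term is the concatenation of the patterns of its branches.
\end{enumerate}
\end{lem}
{\bf Proof.} For part 1, by Lemma \ref{contextlem} it suffices to show that $C\ins\ze$ and $\ze>0$ have the same kind.
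\\[2mm]
{\bf Case 1:} $\ze$ is a limit. Then $C\ins\ze[1][0]=C\ins{\ze[1][0]}$ and $C\ins\ze[0]=C\ins{\ze[0]}$. These agree if and only if $\ze$ has kind $\Up$.
\\[2mm]
{\bf Case 2:} $\ze$ is a successor. If $C$ has depth $0$, then $C\ins\ze$ is a successor too. Otherwise $C\ins\ze=D\ins{\tht(\eta+1)}$ with $\eta>0$, because $C$ is proper. Then
\[C\ins\ze[1][0]=D\ins{\tht(\eta)+\tht(\eta)[0]}>D\ins{\tht(\eta)}=C\ins\ze[0],\]
so the kind is $\St$.
\\[2mm]
For part 2, note that $\tht^{r+1}(\eps_i)[0]=\tht^r(\eps_i)$ for all $i\ge-1$. The ordinal $\tht^{r+2}(0)=\tht^r(\om)$ has $\tht^r(2)$ as its member of index $1$, and so has kind $\Up$. For $i\ge0$ we have
\[\tht^{r+1}(\eps_i)[1][0]=\tht^r(\eps_i+\eps_i[0])>\tht^r(\eps_i),\]
which gives kind $\St$. Finally, $\eps_i$ has kind $\Up$ and $\eps_i[0]=\tht(\eps_{i-1})$ by (F4). Part 3 follows from part 1 by induction on the number of branches. \qed

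\emph{Example:} The ordinal $\om^{\om^\om+\om}$ has branches $\tht^4(0)$ and $\tht^2(0)$. Its localization is
\[0,\ 1,\ \om,\ \om^\om,\ \om^{\om^\om},\ \om^{\om^\om+1},\ \om^{\om^\om+\om},\]
and its pattern is $\St\Up\Up\Up\,\St\Up$.

\medskip
Patterns do not show the depth at which a branch is attached. To reach this information we look at other ordinals. A \emph{child} of $\al$ is an ordinal $\ga>\al$ with $\ga[0]=\al$. Children of the same ordinal are \emph{siblings}, and they are ordered by $<$. For fixed $j$, the $j$-th sibling before or after a given child is definable.

Suppose that the last leaf of $\al$ is $1$ and has depth $d$. Set $\al^{+0}:=\al+1$. For $1\le e\le d+1$ write $\al=D\ins{\tht(\eta)}$ with $D$ of depth $e-1$, and set
\[\al^{+e}:=D\ins{\tht(\eta+1)}.\]
This term has a new last leaf at depth $e$. It need not be normal.

\begin{lem}\label{childlem}
Let $\al=C\ins1$ be normal, with $C$ of depth $d$.
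\begin{enumerate}
\item The $e$ for which $\al^{+e}$ is normal form an initial segment of $[0,d+1]$. These terms, in the order of $e$, are the least children of $\al$. The only other possible child is $C\ins{\eps_0}$, and it can occur only if $\al^{+(d+1)}$ is normal.
\item If $e\ge1$ and $\al^{+e}$ is normal, then its block is the pattern of the last subterm of $\al$ at depth $e-1$.
\item If $\al^{+(d+1)}$ is normal, then it is the least child of kind $\Up$.
\end{enumerate}
\end{lem}
{\bf Proof.} Let $\ga$ be a child. If its last leaf is $1$, then $\ga[0]$ arises by deleting this leaf, so $\ga$ is some $\al^{+e}$. If its last leaf is an epsilon number, then so is that of $\ga[0]$, unless $\ga=C'\ins{\eps_0}$ with $C'$ proper. In that case $\ga[0]=C'\ins1$ and $C'=C$.

For $e\le d$ write $\al=D\ins{\tht(\eta)}$ with $D$ of depth $e$. Then $\al^{+e}=D\ins{\tht(\eta)+1}$ and $\al^{+(e+1)}=D\ins{\tht(\eta)\cdot\om}$. Also $\al^{+(d+1)}=C\ins\om$. Part 1 now follows from Lemma \ref{contextlem}.

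In the same notation, $\al^{+(e+1)}[1]=D\ins{\tht(\eta)+\tht(\eta)}$. Applying Lemma \ref{patternlem} to the proper context $D\ins{\tht(\eta)+\cdot}$ gives part 2. This block has length $1$ exactly if $\eta=0$, that is, if $e=d$. This gives part 3. \qed

\section{Tables and multiplication}\label{tablesec}

Fix numbers $k\ge0$, $K\ge2$, and $\de\ge1$. The formulas of this section depend effectively on these numbers, but not on the data in the next definition. We call a run $\St\Up^c$ \emph{short} if $c\le1$, a \emph{cell with label $c$} if $2\le c\le K$, and \emph{long} if $c>K$.

\begin{defi}\label{tabledefi}
Let $q\ge\de$, let $\de\le p_1<\ldots<p_k\le q$, and let $c:[0,q]\to[2,K]$. Put $h:=q+K+2$. Set $\mu_x:=\eps_{k-i}$ if $x=p_i$, and $\mu_x:=0$ for all other $x$. For $x\le h$ and $z\le q+1$ define $\tau(x,z)$ by downward recursion on $x$:
\[\tau(h,z):=1,\qquad
\tau(x,z):=\begin{cases}
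\tht\bigl(\mu_x+\tau(x+1,z)+\tht^{c(x)+1}(0)\bigr)&\mbox{if }z\le x\le q,\\
\tht\bigl(\mu_x+\tau(x+1,z)\bigr)&\mbox{otherwise.}
\end{cases}\]
We call $\si:=\tau(0,q+1)$ a \emph{skeleton} and $\tau(0,\de)$ a \emph{table over $\si$}.
\end{defi}

The skeleton is a chain of $h+1$ nodes with \emph{markers} $\eps_{k-i}$ attached at the nodes $p_i$. It does not depend on $c$. A table attaches one further short chain to each of the nodes $q,q-1,\ldots,\de$.

All these terms are normal and below $\eps_k$. Indeed, a nonzero $\mu_x$ exceeds every term built from the later markers, and $\tau(x+1,z)\ge\tht^{K+2}(0)$ for $x\le q$. For the same reasons, the terms $\tau(0,z)$ remain normal when their last branch is extended by one node. The term $\tau(x,z)$ is weakly decreasing in $z$, and
\begin{equation}\label{roomeq}
\tau(x,z-1)\ge\tau(x,z)\cdot\om\qquad\mbox{for }x<z\le q+1,
\end{equation}
since $\tau(x,z-1)>\tau(x,z)$ and both are additive principal.

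By Lemma \ref{patternlem}, for $x\le q$ and $x\le z\le q+1$ we have
\begin{equation}\label{patterneq}
\pi(\tau(x,z))=J_x\;L_x\;\St\Up^{c(q)}\ldots\St\Up^{c(z)}.
\end{equation}
Here $L_x$ is a long run and $J_x$ consists of short runs. If exactly $s$ of the $p_i$ are at least $x$, then $J_x$ contains exactly $s(s+1)/2$ runs $\St\Up$.

\begin{lem}\label{tablelem}
There is a formula which, for every skeleton $\si$, defines the set of tables over $\si$. Within a table, the points $\tau(0,z)$ for $\de\le z\le q$, their labels $c(z)$, and each of the points $\tau(0,p_i)$ are uniformly definable.
\end{lem}
{\bf Proof.} We express that $\si\sqsubseteq\be$, that the pattern of $\be$ continues that of $\si$ by a nonempty sequence of cells, and that these cells satisfy the following conditions.
\begin{enumerate}
\item Each of their points of kind $\Up$ is the least among its siblings to have this kind.
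\item The first cell begins $K+2$ siblings before the least child of $\si$ of kind $\Up$.
\item If a cell with label $c$ ends at $\ga$, then the next cell, if any, begins $c+2$ siblings before the least child of $\ga$ of kind $\Up$.
\item The first point of the last cell has exactly $\de+1$ smaller siblings.
\end{enumerate}
We apply Lemma \ref{childlem}. By condition 1 each cell adds a branch $\tht^{c+1}(0)$. By condition 2 the first of these begins at depth $(h+1)-(K+2)=q+1$. A branch $\tht^{c+1}(0)$ beginning at depth $z+1$ ends at depth $z+c+1$, so by condition 3 the next one begins at depth $z$. By condition 4 the last one begins at depth $\de+1$. The conditions thus describe exactly the tables over $\si$.

The points $\tau(0,z)$ are the ends of the cells, and $c(z)$ is the label of the cell ending there. This cell begins with $\tau(0,z+1)^{+(z+1)}$, whose block is $\pi(\tau(z,z+1))$. Counting the runs $\St\Up$ in the block yields the number of $i$ with $p_i\ge z$. This identifies the points $\tau(0,p_i)$. \qed

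We let the point $\tau(0,\de+N)$ represent the number $N\in[0,m]$, where $m:=q-\de$. To multiply $N$ by a fraction, we leave the table at this point and append a sequence of shrinking copies of it. Fix integers $a>b\ge1$ with $a\le\de$.

\begin{defi}
\begin{enumerate}
\item The \emph{base child} of $\al$ is its least child that is a limit and whose block contains at most one long run.
\item Let $\ga$ be the first point of the last run of $\pi(\al)$. The \emph{gap} of $\al$ is the number of children of $\ga[0]$ that are at least the base child of $\ga[0]$ and less than $\ga$.
\item $\mathrm{Step}(\al,\al')$ says the following. The gap of $\al$ exceeds $\de$. The $a$-th sibling $\ga$ after the base child of $\al$ exists, and the last $a-b+1$ runs of $\pi(\ga[1])$ are cells. The point $\al'\sqsubseteq\ga[1]$ is obtained by removing the last $a-b$ of them.
\item A \emph{stop} of $\be$ is the end of a cell of $\pi(\be)$ that is not followed by another cell.
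\item $\mathrm{Mul}(\al,\be)$ says that $\al$ and $\be$ are stops of $\be$, that any two consecutive stops from $\al$ on are related by $\mathrm{Step}$, and that the gap of $\be$ is $\de$.
\end{enumerate}
\end{defi}

Gaps are compared only with the constant $\de$, so $\mathrm{Step}$ and $\mathrm{Mul}$ are definable. For each $\al$ there is at most one $\al'$ with $\mathrm{Step}(\al,\al')$.

\begin{lem}\label{mullem}
Let $N\le m$ and $\al=\tau(0,\de+N)$. There is $\be$ with $\mathrm{Mul}(\al,\be)$ if and only if $Na/b$ is an integer and at most $m$. In that case $\be$ is unique, and its last cell has label $c(\de+Na/b)$.
\end{lem}
{\bf Proof.} Put
\[x_t:=ta,\qquad z_t:=\de+N+t(a-b),\]
so that $z_t-x_t=\de+N-tb$. We show by induction on $t$ that the result of $t$ steps from $\al$, if it exists, has the form $\al_t=D_t\ins{\tau(x_t,z_t)}$, where
\begin{enumerate}
\item[(i)] $x_t<z_t\le q$, and $D_t$ is a proper context of depth $x_t$;
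\item[(ii)] $D_t\ins{\tau(x_t,z_t-1)}$ is normal;
\item[(iii)] if $t>0$, then $D_t\ins0=\al_{t-1}$, and the hole of $D_t$ directly follows a summand $\tau(x_t,z_{t-1})$.
\end{enumerate}
For $t=0$ we take the trivial context. Assume (i)--(iii) for $t$.
\\[2mm]
{\bf Base children.} Let $\xi=D_t\ins{\tau(x_t,z)}$ with $z\in\{z_t,z_t+1\}$. For $1\le e\le x_t$, the last subterm of $\xi$ at depth $e-1$ contains both $\tau(x_t,z_{t-1})$ and $\tau(x_t,z)$. By Lemma \ref{patternlem} its pattern has at least two long runs. The last subterm at depth $x_t$ has just one, by (\ref{patterneq}). By Lemma \ref{childlem}, the base child of $\xi$ is therefore $\xi^{+(x_t+1)}$, provided that this term is normal.
\\[2mm]
{\bf The gap.} The last run of $\pi(\al_t)$ is the cell with label $c(z_t)$. It begins with $\xi^{+(z_t+1)}$, where $\xi=D_t\ins{\tau(x_t,z_t+1)}$. This term is normal, and hence so is $\xi^{+(x_t+1)}$. The gap of $\al_t$ is thus $z_t-x_t$.
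\\[2mm]
{\bf The next step.} Suppose that the gap exceeds $\de$. Since $a\le\de$, we have $x_{t+1}\le z_t-1$. Let $E$ be the context of depth $a$ formed by the nodes $x_t,\ldots,x_{t+1}-1$ of the skeleton and their markers. Then
\[\tau(x_t,z)=E\ins{\tau(x_{t+1},z)}\qquad\mbox{for all }z\ge x_{t+1}.\]
By (ii), (\ref{roomeq}), and Lemma \ref{contextlem}, the term
\[\ga:=D_t\ins{E\ins{\tau(x_{t+1},z_t)\cdot\om}}=\al_t^{+(x_{t+1}+1)}\]
is normal. So $\ga$ is the $a$-th sibling after the base child of $\al_t$. Setting
\[D_{t+1}\ins\xi:=D_t\ins{E\ins{\tau(x_{t+1},z_t)+\xi}},\]
we obtain $\ga[1]=D_{t+1}\ins{\tau(x_{t+1},z_t)}$.

By (\ref{patterneq}), the last $a-b+1$ runs of $\pi(\ga[1])$ are cells if and only if $z_{t+1}\le q$. In that case the step yields $\al_{t+1}=D_{t+1}\ins{\tau(x_{t+1},z_{t+1})}$. Condition (i) holds because $z_{t+1}-x_{t+1}>\de-b>0$. Condition (ii) holds because $z_{t+1}-1\ge z_t$ and $\ga[1]$ is normal. Condition (iii) is clear. This completes the induction and shows that $\al_{t+1}$ exists exactly if $tb<N$ and $z_{t+1}\le q$.
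\\[2mm]
By (iii), the pattern of $\al_t$ is $\pi(\tau(x_0,z_0))\ldots\pi(\tau(x_t,z_t))$. By (\ref{patterneq}) its stops are precisely $\al_0,\ldots,\al_t$. Conversely, if $\mathrm{Mul}(\al,\be)$ holds, then $\be$ is some $\al_t$, since $\mathrm{Step}$ is functional. The gap of $\al_t$ equals $\de$ if and only if $N=tb$, and then $z_t=\de+ta=\de+Na/b$. The lemma follows. \qed

We now summarize what can be expressed. Let $\Lambda$ be a finite nonempty set. Consider structures $([0,m],<,N_1,\ldots,N_k,\ell)$ with constants $N_1<\ldots<N_k\le m$ and a labelling $\ell:[0,m]\to\Lambda$. A \emph{table sentence} is a first-order sentence about such structures that may use, for $L\in\Lambda$ and fixed integers $a>b\ge1$, the unary predicates
\[\ell(N)=L\qquad\mbox{and}\qquad\mbox{``$Na/b$ is an integer at most $m$, and $\ell(Na/b)=L$''.}\]

\begin{prop}\label{transpr}
From $k$ and a table sentence $\psi$ one can compute a first-order sentence that holds in $\B_{\eps_k}$ if and only if
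\[\exists^\infty N_1\;\exists^\infty N_2>N_1\;\ldots\;\exists^\infty N_k>N_{k-1}\;\exists^\infty m\;\forall\ell\;\psi.\]
\end{prop}
{\bf Proof.} Identify $\Lambda$ with $[2,K]$, and let $\de\ge1$ bound the numerators $a$ in $\psi$. By Lemmas \ref{tablelem} and \ref{mullem} there is a formula $\chi$ such that $\chi(\si)$ holds of a skeleton $\si$ exactly if $\forall\ell\,\psi$ holds for $N_i=p_i-\de$ and $m=q-\de$. In it, $\forall\ell$ becomes a quantifier over the tables over $\si$. The required sentence is
\[\exists^\infty\xi_1\lessdot\eps_k\;\;\exists^\infty\xi_2\lessdot\xi_1[1]\;\ldots\;\exists^\infty\xi_k\lessdot\xi_{k-1}[1]\;\;\exists^\infty\si\lessdot\xi_k[1]\;\;\chi(\si).\]
For $k=0$ it reads $\exists^\infty\si\lessdot\eps_0\;\chi(\si)$. It is first-order, because an infinite subset of a fundamental sequence is the same as a cofinal one.

To see that it is correct, let $C$ be proper, $n\ge1$, and $j\ge1$. Then
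\[C\ins{\eps_j}[n][1]=C\ins{\tht^n(\eps_{j-1}+\eps_{j-1})},\qquad C\ins{\eps_0}[n]=C\ins{\tht^{n+1}(0)}.\]
So if the successive quantifiers choose the members with indices $n_1,\ldots,n_k\ge1$ and $n$, then $\si$ is the chain with markers at $p_i=n_1+\ldots+n_i-1$ and with $h=n_1+\ldots+n_k+n$. This is a skeleton in the sense of Definition \ref{tabledefi}, except for finitely many choices at each quantifier. These exceptions do not affect $\exists^\infty$. \qed

\section{The degrees of the theories}\label{degreesec}

\begin{theo}\label{lowertheo}
$\Th(\B_{\eps_k})$ is $\Pi^0_{2k+2}$-hard under many-one reductions, uniformly in $k$.
\end{theo}
{\bf Proof.} By the normal form of Kreisel, Shoenfield, and Wang \cite{KSW60}, see also Chapter 14 of \cite{Rog67}, a $\Pi^0_{2k+2}$ set $A$ can be written as
\[e\in A\quad\Leftrightarrow\quad\exists^\infty y_1\ldots\exists^\infty y_k\,\exists^\infty y\;R(e,y_1,\ldots,y_k,y)\]
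with $R$ decidable. The construction of $R$ is effective. Take a register machine that starts in state $s_0$ with $e,y_1,\ldots,y_k$ in registers $0,\ldots,k$. It tests $y=0,1,2,\ldots$ in turn and enters a state $s_*$ once for each $y$ satisfying $R$.

Following \cite{Co72}, assign distinct primes $\rho_j$ to the registers and $\rho_s$ to the states, and let $P$ be their product. Code state $s$ with register contents $(r_j)$ by $\rho_s\prod_j\rho_j^{r_j}$, times any power of a further prime $w$. A step of the machine multiplies the code by a positive rational that depends only on its residue modulo $P$. Multiply each of these rationals by $w$, chosen so large that all the products exceed $1$. Use the factor $2$ on the remaining residues. This gives a function $f$ with $f(N)>N$ for $N>0$ that simulates the machine.

Given $N_1<\ldots<N_k$, define
\[g(N):=\begin{cases}\rho_{i+1}\cdot N&\mbox{if exactly $i<k$ of the $N_j$ are at most $N$},\\ f(N)&\mbox{if all $N_j$ are at most $N$}.\end{cases}\]
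Let $O$ be the orbit of $N_0:=\rho_{s_0}\rho_0^{\,e}$ under $g$. Consider the statement
\begin{equation}\label{orbiteq}
N_1,\ldots,N_k,m\in O\quad\mbox{and}\quad\rho_{s_*}\mbox{ divides }m.
\end{equation}

This statement has the form $\forall\ell\,\psi$ for a table sentence $\psi$ computable from $e$. Let each label consist of a residue modulo $P$ and a bit. The sentence $\psi$ says that $N_0\le m$ and that the following implication holds. Suppose that the residues are correct, that $N_0$ has bit $1$, and that bit $1$ passes from $N$ to $g(N)$ whenever $g(N)$ is an integer at most $m$. Then $N_1,\ldots,N_k,m$ have bit $1$, and the residue of $m$ is divisible by $\rho_{s_*}$. Since $g(N)>N$ for $N>0$, the least set of points that can carry bit $1$ is $O\cap[0,m]$. So $\forall\ell\,\psi$ is equivalent to (\ref{orbiteq}).

The numbers $N_1,\ldots,N_k$ all lie in $O$ if and only if
\[N_i=N_0\,\rho_1^{y_1}\cdots\rho_i^{y_i}\qquad(1\le i\le k)\]
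for some $y_1\ge0$ and $y_2,\ldots,y_k\ge1$. In that case the rest of $O$ codes the computation on input $e,y_1,\ldots,y_k$. Then (\ref{orbiteq}) holds for infinitely many $m$ exactly if $\exists^\infty y\,R(e,y_1,\ldots,y_k,y)$. Hence $e\in A$ is equivalent to $\exists^\infty N_1\ldots\exists^\infty N_k\,\exists^\infty m\,\forall\ell\,\psi$, and Proposition \ref{transpr} applies. \qed

For the matching upper bound we evaluate types along localizations.

\begin{lem}\label{upperlem}
Let $k\ge-1$ and $\eps:=\eps_k$.
\begin{enumerate}
\item $\MTh(\B_{\tht^n(\eps)})$ is computable from $\MTh(\B_\eps)$, uniformly in $n$.
\item $\MTh(\B_{\eps_{k+1}})$ is computable from the double jump of $\MTh(\B_\eps)$.
\end{enumerate}
\end{lem}
{\bf Proof.} We write $\B[\be,\ga]$ for intervals in the Buchholz system. For part 1, let $\eta=\tht^n(\eps)$ and fix $r$. We compute the $r$-type of $\B_{\tht(\eta)}$ from $\MTh(\B_\eps)$ and $\MTh(\B_\eta)$, uniformly in $n$ and $r$. The claim then follows by recursion on $n$.

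The $r$-type $t_0$ of $\B_{\tht(\eps)}$ is computable from $\MTh(\B_\eps)$. Indeed, this structure has two points if $\eps=0$, and it is $\B_\eps\,\lim(\B_\eps,\B_\eps,\ldots)$ otherwise.

We have $\eps\sqsubseteq\eta$, and $\tht(\xi)[0]=\tht(\xi[0])$ for all $\xi\in(\eps,\eta]$. Label each such $\xi$ by the $r$-type $t(\xi)$ of $\B[\tht(\xi[0]),\tht(\xi)]$. For $\eps\le\be\sqsubseteq\ga\le\eta$, let $t(\be,\ga)$ be the product of the labels along the localization of $\ga$ after $\be$. This is the $r$-type of $\B[\tht(\be),\tht(\ga)]$. By (\ref{decompeq}) and (F1)--(F3) we have
\begin{align*}
t(\xi+1)&=\lim(u,u,\ldots),&&\mbox{where }u=t_0\cdot t(\eps,\xi),\\
t(\la)&=\lim_j\,t(\la[j],\la[j+1])&&\mbox{for limits }\la.
\end{align*}

By transfinite induction these equations determine the labelling. They can be expressed by a monadic formula in $\B_\eta$. A product along a localization is verified by guessing the partial products. A limit is verified by guessing a run of an automaton from Proposition \ref{compprop} on the fundamental sequence. The point $\eps$ is obtained from $\eta$ by $n$ applications of $[0]$. Hence $\MTh(\B_\eta)$ determines the required type $t_0\cdot t(\eps,\eta)$ effectively.

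For part 2 we use
\[\B_{\eps_{k+1}}=\B_{\tht(\eps)}\;\lim_n\B[\tht^{n+1}(\eps),\tht^{n+2}(\eps)].\]
By part 1, the sequence of the $r$-types under the limit is computable from $\MTh(\B_\eps)$, uniformly in $r$. The double jump decides which states a deterministic automaton visits infinitely often on this sequence. By Proposition \ref{compprop} this yields the $r$-type of the limit. \qed

\begin{theo}\label{maintheo}
Let $\al$ be below the Takeuti ordinal.
\begin{enumerate}
\item (Braud) If $\al<\eps_0$, then $\MTh(\B_\al)$ is decidable.
\item If $\eps_k\le\al<\eps_{k+1}$, where $0\le k<\om$, then both $\Th(\B_\al)$ and $\MTh(\B_\al)$ have Turing degree $\mathbf 0^{(2k+2)}$.
\item If $\al\ge\eps_\om$, then $\Th(\B_\al)$ is many-one equivalent to true arithmetic.
\end{enumerate}
\end{theo}
{\bf Proof.} The structure $\B_0$ has one point. Induction on $k\ge-1$ with part 2 of Lemma \ref{upperlem} shows that $\MTh(\B_{\eps_k})$ is computable from $\mathbf 0^{(2k+2)}$. If $\al<\eps_{k+1}$, then $\al\le\tht^n(\eps_k)$ for some $n$. By Lemma \ref{addresslem} and part 1 of Lemma \ref{upperlem}, the same bound holds for $\MTh(\B_\al)$. This proves part 1 and the upper bound in part 2. The lower bound follows from Theorem \ref{lowertheo} and Lemma \ref{addresslem}.

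For part 3, fix an address of $\eps_\om$ in $\B_\al$. Then the points $\eps_{k+1}=\eps_\om[k]$ are definable uniformly in $k$. By the uniformity in Theorem \ref{lowertheo}, true arithmetic reduces to $\Th(\B_\al)$. The converse reduction holds because $\B_\al$ is computable. \qed

\begin{cor}
\begin{enumerate}
\item The first-order theory of $(\eps_0,<,\lessdot)$ with the standard sequences has degree $\mathbf 0''$. So does the monadic theory of the covering graph $(\eps_0,\lessdot)$.
\item Let $\al\ge\eps_0$. Any system of fundamental sequences on $[0,\al]$ that is standard below $\eps_0$ has a $\Pi^0_2$-hard first-order theory.
\end{enumerate}
\end{cor}
{\bf Proof.} For $k=0$, the sentence of Proposition \ref{transpr} needs the point $\eps_0$ only in the quantifier $\exists^\infty\si\lessdot\eps_0$. The members of this fundamental sequence are exactly the ordinals below $\eps_0$ whose pattern is a single run. We may therefore say instead that unboundedly many such ordinals satisfy $\chi$. So $\Th(\eps_0,<,\lessdot)$ is $\Pi^0_2$-hard.

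The ordering is monadically definable from $\lessdot$, and the upper bounds follow from Theorem \ref{maintheo}. This proves part 1. In part 2 the ordinal $\eps_0$ is definable by Lemma \ref{addresslem}, and we relativize to the ordinals below it. \qed

\section{Bachmann systems with decidable theory}\label{decsec}

The standard sequences are undecidable at $\eps_0$ because the types of successive intervals can be made to follow a computation. If we are free to choose the sequences, padding forces these types to stabilize.

\begin{theo}\label{dectheo}
For an ordinal $\al$ the following are equivalent.
\begin{enumerate}
\item $\al$ is computable.
\item Some Bachmann system on $[0,\al]$ has a decidable monadic theory.
\item Some system of fundamental sequences on $[0,\al]$ has a decidable first-order theory.
\end{enumerate}
\end{theo}
{\bf Proof.} Clearly 2 implies 3. Under 3, equality and order between addresses are decidable, which gives 1 by Lemma \ref{addresslem}. It remains to derive 2 from 1.

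Let $\mathcal R$ be the class of systems generated from the two-point system $I$ by products and by limits of ultimately constant sequences. Its members are given by finite expressions, from which their types can be computed. The $r$-types of its members form a finite semigroup $M_r$. We can compute $M_r$ by closing under the two operations, since the automata of Proposition \ref{compprop} bound the lengths of the initial parts of the sequences that need to be considered.

Let $K_r$ be the least ideal of $M_r$. The projection $M_{r+1}\to M_r$ is a surjective homomorphism. So the image of $K_{r+1}$ is an ideal and contains $K_r$. We can therefore compute a sequence $t_r\in K_r$ such that $t_{r+1}$ projects to $t_r$. For every $x\in M_r$ the set $M_r\,x\,M_r$ is an ideal, and hence contains $t_r$.

By effective transfinite recursion on Kleene's ordinal notations $a$, we define Bachmann systems $A_a$. The top of $A_a$ will be at least the ordinal denoted by $a$. Its $r$-type will lie in $M_r$ and be computable from $a$ and $r$.

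For zero take $I$, and for the successor of $a$ take $A_aI$. Let $a$ denote a limit, with associated sequence of notations $(a_n)_{n<\om}$. For each $n$, search for the first expressions $U_n,V_n\in\mathcal R$ such that $U_nA_{a_n}V_n$ has $n$-type $t_n$. The search succeeds by the choice of $t_n$. Set
\[A_a:=\lim_n\;U_nA_{a_n}V_n.\]
For $n\ge r$, the $n$-th system under the limit has $r$-type $t_r$. The first $r$ of these systems have $r$-types in $M_r$, which we can compute by the recursion. So the $r$-type of $A_a$ is the limit of an explicitly given, ultimately constant sequence over $M_r$. It is therefore computable and lies in $M_r$. The bound on the top of $A_a$ is immediate.

Thus $\MTh(A_a)$ is decidable. If $a$ denotes $\al$, then by Lemma \ref{addresslem} the initial segment $[0,\al]$ of $A_a$ is as required. \qed

\section{Conclusion}

For the standard fundamental sequences, $\eps_0$ is the exact point at which decidability fails, in first-order and in monadic logic. In the Buchholz system each further epsilon number adds two Turing jumps, until the first-order theory reaches true arithmetic at $\eps_\om$. Decidability of the theory therefore cannot serve as a criterion for natural notation systems from $\eps_0$ on. The usual systems fail it, while padded systems pass it on every computable ordinal.

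We have not determined the degree of $\MTh(\B_\al)$ for $\al\ge\eps_\om$. It would be interesting to know how it depends on the fixed point levels in the localizations of \cite{W25}. We also leave open whether some system on $\eps_0$ has a decidable theory while satisfying (F1) and the first clause of (F2).

\end{document}
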